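\documentclass[11pt]{article}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Tt}{\widetilde{T}}
\DeclareMathOperator{\flux}{flux}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

\title{Periodic Pseudo-Triangulations and Segment Contacts\\ Characterized by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which doubly periodic plane graphs can be drawn as periodic pointed pseudo-triangulations. The finite version of this problem was solved by Haas et al., and the versions symmetric under one translation or one rotation were solved by Cruickshank and Schulze.

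First, we extend Tutte's spring theorem on the flat torus to weights that vanish on some darts. The proof is built on the weight-scaling method that Erickson and Lin introduced for morphing torus graphs.

Second, we prove that a torus map with $n$ vertices and $2n$ edges is isotopic to a pointed pseudo-triangulation if and only if it satisfies three sparsity counts. Two of the counts are analogues of known ones. The third concerns subgraphs that contain three non-collinear translates of one vertex, and it does not follow from the other two. The same counts characterize the contact graphs of periodic systems of segments in which every endpoint is a contact. Both kinds of representation can be found in polynomial time.
\end{abstract}

\section{Introduction}

A straight-line drawing is \emph{pointed} if every vertex has an angle larger than $\pi$. A \emph{pseudo-triangle} is a simple polygon with three angles smaller than $\pi$ and all other angles larger than $\pi$. Pointed drawings whose faces are pseudo-triangles are basic objects in rigidity theory and motion planning. Their doubly periodic versions are mechanisms that expand in all directions at once~\cite{BS}, so it is natural to ask which periodic graphs they can have.

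We answer this question, along with its companion for contact systems of segments. In the plane, both questions can be answered by solving a barycentric linear system with asymmetric weights. On the torus, that system usually has no solution. Erickson and Lin~\cite{EL} showed how to describe the solvable systems by linear constraints. We use their description to convert the drawing problem into a search for a lattice point inside a polygon.

\subsection{Related Work}

\subsubsection{In the Plane}

Streinu~\cite{St} showed that a pointed drawing with $k\ge 2$ vertices has at most $2k-3$ edges, and that pointed pseudo-triangulations attain this bound. Their graphs are therefore planar Laman graphs. Haas, Orden, Rote, Santos, Servatius, Servatius, Souvaine, Streinu, and Whiteley~\cite{Haas} proved the converse. One of their proofs chooses the large angles by a matching argument and then applies a directed version of Tutte's theorem~\cite{Tutte}. In the plane, \emph{every} choice of large angles that leaves three small angles in each bounded face can be realized.

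The same count characterizes contact graphs of segments, a result attributed to Thomassen. De Fraysseix and Ossona de Mendez~\cite{FO} determined which contact systems of curves can be straightened. Aerts and Felsner~\cite{AF} treated related straightening problems with barycentric systems.

\subsubsection{With Symmetry}

Borcea and Streinu~\cite{BS} introduced periodic pointed pseudo-triangulations. They proved that, when the lattice is allowed to deform, these frameworks have one degree of freedom and their motion is expansive. Malestein and Theran~\cite{MT} characterized generic periodic rigidity by sparsity counts.

The work closest to ours is by Cruickshank and Schulze~\cite{CS}. They characterized the graphs of symmetric pointed pseudo-triangulations and symmetric segment contact systems, when the symmetry group is generated by one translation or one rotation. Their proofs use inductive constructions, and their results do not cover two independent translations. To our knowledge, that case has remained open. Kenyon and Sheffield~\cite{KS} construct contact systems from dimer models, including models on the torus, and the polygon that we use is an instance of the Newton polygon of dimer theory~\cite{KOS}.

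Gortler, Gotsman, and Thurston~\cite{GGT} proved a spring theorem on the flat torus for positive weights, assuming the linear system is solvable. Erickson and Lin~\cite{EL} observed that the weights of any solvable system can be rescaled, vertex by vertex, into a convex set of \emph{morphable} weights.

\subsection{New Results}

Let $G$ be a torus map with $n$ vertices, and let $\Gt$ be its periodic lift to the plane. Euler's formula forces a pointed pseudo-triangulation to have exactly $2n$ edges. We prove that a map with $2n$ edges can be drawn as a pointed pseudo-triangulation if and only if it satisfies the following counts, in which $k$ is the number of vertices of a finite subgraph.
\begin{itemize}
\item[(C0)] Every subgraph of $\Gt$ with $k\ge 2$ has at most $2k-3$ edges.
\item[(C1)] For every nonzero $\tau\in\Z^2$, every nonempty subgraph of the cylinder $\Gt/\tau$ has at most $2k-2$ edges.
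\item[(C2)] Every subgraph of $\Gt$ that contains three non-collinear translates of one vertex has at most $2k-5$ edges.
\end{itemize}
This is Theorem~\ref{T:pt}. Theorem~\ref{T:contact} gives the same characterization for contact graphs of segments. Appendix~\ref{A:examples} describes a map with four vertices that satisfies (C0) and (C1) but not (C2).

We also determine which choices of large angles can be realized. Each choice has a \emph{flux} in $\Z^2$, and the realizable choices are those whose flux lies in the interior of the convex hull of all fluxes. This criterion yields a polynomial-time algorithm. Finally, we characterize the graphs that can be drawn after passing to a sublattice of periods, and we show that index $3$ always suffices for them.

\section{Definitions and Notation}

\subsection{Maps and Drawings}

A \emph{map} is a graph embedded in the torus $\R^2/\Z^2$ so that every face is an open disk. Loops and parallel edges are allowed. For a subgroup $\Lambda\le\Z^2$, we write $\Gt/\Lambda$ for the quotient of the lift $\Gt$ by $\Lambda$, and $\Gt/\tau$ if $\Lambda$ is generated by $\tau$. A \emph{drawing} of $G$ is a crossing-free geodesic embedding isotopic to $G$. We identify it with its periodic straight-line lift.

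Each edge consists of two opposite \emph{darts}. After we choose one lift of each vertex, every dart $d$ has a translation vector $\tau_d\in\Z^2$. The \emph{class} of a closed walk or circulation $z$ is $[z]=\sum_d z_d\tau_d$. Two closed walks with linearly independent classes must share a vertex. A set of vectors \emph{positively spans} $\R^2$ if it lies in no closed half-plane bounded by a line through the origin. Equivalently, every vector is a nonnegative combination of its members.

A \emph{contact system} is a periodic family of segments with finitely many orbits, such that no point lies on three segments, and two segments that meet share only one point, which is an endpoint of one and an interior point of the other. Its contact graph inherits an embedding in the torus.

For a finite vertex set $U$ that induces $e(U)$ edges, let
\[
\delta(U)=2|U|-e(U).
\]
The counts (C0), (C1), and (C2) say that $\delta\ge3$, $\delta\ge2$, and $\delta\ge5$ for the corresponding sets. We call $G$ \emph{tight} if it has $n$ vertices and $2n$ edges and satisfies (C0). The lift of a tight map is simple, and all its nonempty finite vertex sets have $\delta\ge2$.

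\begin{lemma}\label{L:basic}
Let $G$ be tight. If $\Lambda$ has finite index, then every subgraph of $\Gt/\Lambda$ with $k$ vertices has at most $2k$ edges. Moreover, every face of $\Gt$ is bounded by a simple cycle.
\end{lemma}

\begin{proof}
A subgraph with $k$ vertices and $m$ edges lifts to a periodic graph that has finite subgraphs with $N^2k$ vertices and $N^2m-O(N)$ edges. Thus (C0) implies $m\le 2k$.

If a face boundary repeats a vertex $c$, then a closed curve through that face and through $c$ encloses a nonempty finite set $U$ whose neighbors all lie in $U\cup\{c\}$. By (C0), at most $2|U|-1$ edges meet $U$. Deleting $U$ from $\Gt/N\Z^2$, for large $N$, leaves a subgraph that violates the first claim.
\end{proof}

\subsection{Weights}

Given nonnegative dart weights $\lambda$ on a map $T$, consider the system
\begin{equation}\label{eq:bary}
\sum_{d\colon x\to y}\lambda_d\,(p_y+\tau_d-p_x)=0\qquad\text{for every vertex }x.
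\end{equation}
We write $L^\lambda$ for its Laplacian coefficient matrix. We use three known facts about \emph{strictly positive} weights.
\begin{itemize}
\item[(W1)] If $\Tt$ is simple and $3$-connected, then every solution of~\eqref{eq:bary} is a drawing of $T$ with strictly convex faces~\cite{GGT}.
\item[(W2)] There is a positive vector $\alpha$, unique up to a scalar, with $\alpha L^\lambda=0$. The scaled weights $\alpha_{\mathrm{tail}(d)}\lambda_d$ form a circulation, and they define a system with the same solutions~\cite{EL}.
\item[(W3)] If $\lambda$ is a circulation of class zero, then~\eqref{eq:bary} has a solution. These are the morphable weights of Erickson and Lin~\cite{EL}.
\end{itemize}

\subsection{Orientations}

Fix a map $X$ and an out-degree for each of its vertices. We consider only \emph{orientations} of $X$ with these out-degrees, and we assume that one exists. For two such orientations $O$ and $O'$, the darts of $O\setminus O'$ form a circulation. Fix a reference orientation $O_0$ and set $\flux(O)=[O\setminus O_0]$, so that
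\[
\flux(O)-\flux(O')=[O\setminus O'].
\]
The \emph{flux polygon} $P$ is the convex hull of all fluxes; it may be a segment or a point. An orientation is \emph{central} if its flux lies in the interior of $P$.

Reversing a directed cycle $z$ changes the flux by $-[z]$, and every $O\setminus O'$ is a union of directed cycles of $O$. Hence \emph{an orientation is central if and only if the classes of its directed cycles positively span $\R^2$}.

For a finite vertex set $U$ in a cover of $X$, let $\out(U)$ and $\inn(U)$ count the darts that leave and enter $U$. Neither number depends on the orientation.

We need two instances of this setup. A \emph{$2$-orientation} of $G$ gives every vertex out-degree~$2$, so that $\out(U)=\delta(U)$. Every tight map has one, by Lemma~\ref{L:basic} and Hakimi's theorem~\cite{Hakimi}. The \emph{angle graph} of $G$ has a node for each vertex and each face of $G$, and an edge for each angle. A \emph{labeling} is an orientation of the angle graph in which vertices have out-degree $1$ and faces have out-degree $3$. The angle directed out of a vertex $v$ is \emph{big}, and $F(v)$ denotes the face that contains it. All other angles are \emph{small}. The three vertices at which a face has small angles are its \emph{corners}.

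\section{Barycentric Drawings with Missing Darts}\label{S:tutte}

Let $T$ be a map whose lift is a simple triangulation of the plane; we call its vertices \emph{nodes}. Let $D$ be a set of darts of $T$. An \emph{exit} of a set $W$ of nodes of $\Tt$ is a node of $W$ from which a lifted dart of $D$ leaves $W$. Throughout this section we assume two conditions.
\begin{itemize}
\item[(D1)] Every finite set that contains the three nodes of some face has at least three exits.
\item[(D2)] The classes of the directed cycles of $D$ positively span $\R^2$.
\end{itemize}
Fix directed cycles $z_1,\dots,z_r$ in $D$ whose classes are nonzero and positively span $\R^2$.

\begin{lemma}\label{L:sink}
The cycles $z_i$ lie in one strong component $K$ of $D$. No dart of $D$ leaves $K$, and every node can reach $K$.
\end{lemma}

\begin{proof}
Two of the cycles either have independent classes, in which case they meet, or have parallel classes, in which case both meet a third. So they lie in one strong component $K$.

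Let $K'$ be any strong component that no dart leaves. If all its closed walks had class zero, it would lift to a finite set with no exits. Adding the nodes of an incident face would then give a set with at most two exits, contrary to (D1). So $K'$ contains a closed walk of nonzero class. That walk meets some $z_i$, and thus $K'=K$.
\end{proof}

Every dart of $K$ lies on a directed cycle. By summing such cycles and then adding a nonnegative combination of the $z_i$, we obtain a circulation of class zero whose support is exactly the set of darts of $K$. Extend it to a weight vector $\mu$ by giving weight $1$ to the other darts of $D$ and weight $0$ to the darts outside $D$.

\begin{lemma}\label{L:limit}
System~\eqref{eq:bary} for $\mu$ has a solution that is a limit of drawings of $T$.
\end{lemma}

\begin{proof}
Fix a node $x_0\in K$. Every node reaches $x_0$, so deleting row and column $x_0$ from $L^\mu$ leaves a nonsingular matrix. The indicator vector of $K$ is a left null vector of $L^\mu$.

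Add $\varepsilon>0$ to the weight of every dart of $T$. Let $\alpha^\varepsilon$ be the scaling vector from (W2) for these weights, normalized so that $\alpha^\varepsilon_{x_0}=1$. As $\varepsilon\to0$, nonsingularity implies that $\alpha^\varepsilon$ tends to the indicator vector of $K$. The scaled weights form a positive circulation $c^\varepsilon$, which tends to the restriction of $\mu$ to $K$. In particular, $[c^\varepsilon]\to0$. By (D2), we can choose coefficients $t_i^\varepsilon\ge0$ that tend to zero and satisfy $\sum_i t_i^\varepsilon[z_i]=-[c^\varepsilon]$.

The circulation $c^\varepsilon+\sum_i t_i^\varepsilon z_i$ is positive and has class zero. By (W3) and (W1), its system has a solution with $p_{x_0}=0$, and that solution is a drawing of $T$. Now undo the scaling by dividing the weights out of each node $x$ by $\alpha^\varepsilon_x$. The solution does not change. The resulting weights tend to $\mu$, because the cycles $z_i$ lie in $K$, where $\alpha^\varepsilon$ tends to~$1$. By nonsingularity again, the drawings converge to a solution for $\mu$.
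\end{proof}

The next proof adapts the $K_{3,3}$ argument used for the planar theorems~\cite{Tutte,Haas}.

\begin{lemma}\label{L:nondeg}
In this solution, no face of $\Tt$ has collinear nodes.
\end{lemma}

\begin{proof}
Suppose a nonconstant affine function $g$ vanishes at the three nodes of a face $t$. At every node, $g$ is a weighted average, with positive weights, of its values at the out-neighbors in $D$. Call a node \emph{active} if $g$ takes a different value at some out-neighbor. An active node has both a higher and a lower out-neighbor.

From any node, we can walk to a cycle $z_i$ along which $g$ changes and then follow that cycle once. So there is a constant $B$ such that every node starts a directed path of length at most $B$ on which $g$ is not constant. In particular, every node reaches an active node without changing $g$.

Let $V^+$ and $V^-$ be the sets of nodes where $g$ is positive and negative. We claim that both induce connected subgraphs. By the previous paragraph, every node starts a path on which $g$ never decreases and increases infinitely often. By periodicity, the increments take finitely many values, so $g$ tends to infinity along this path. Also by periodicity, any two nodes are joined by a path within bounded distance of the segment between them. Hence all nodes where $g$ is sufficiently large lie in one component of $V^+$. This proves the claim for $V^+$, and the case of $V^-$ is symmetric.

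Next we claim that there are three disjoint directed paths from $t$ to active nodes. Otherwise, by Menger's theorem, some set $Y$ of at most two nodes meets every such path. Let $W$ be the set of nodes reachable from $t$ by directed paths that avoid $Y$. No node of $W$ is active, and all out-neighbors of $W$ lie in $W\cup Y$. Thus every node of $W$ is within $B$ steps of $Y$, so $W$ is finite. The set $W\cup Y$ contains $t$ and has at most two exits, contrary to (D1).

Stop each of the three paths at its first active node, so that $g$ vanishes on all of them. Add a new node inside $t$, adjacent to its three nodes. Each path is adjacent to the new node, to $V^+$, and to $V^-$. This is a $K_{3,3}$ minor in a planar graph, which is impossible.
\end{proof}

\begin{theorem}\label{T:tutte}
If (D1) and (D2) hold, then $T$ has a drawing in which every node is a convex combination, with positive coefficients, of its out-neighbors in $D$.
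\end{theorem}

\begin{proof}
By Lemmas~\ref{L:limit} and~\ref{L:nondeg}, every triangle of the solution has positive area. By continuity, the angles at every node sum to $2\pi$. So the solution defines a local homeomorphism of the torus that is homotopic to the identity. Such a map is a covering of degree one, and hence a homeomorphism.
\end{proof}

\section{Finding Central Orientations}

\subsection{Lattice Points and Cuts}

The lemmas in this subsection apply to any map $X$ with prescribed out-degrees. The first is the usual rounding argument for height functions~\cite{Thurston,KOS}.

\begin{lemma}\label{L:round}
Every lattice point of $P$ is the flux of an orientation.
\end{lemma}

\begin{proof}
Orientations correspond to circulations with coefficients in $\{0,1\}$ on the reversals of the darts of $O_0$. So a lattice point of $P$ is the class of a real circulation $c$ with coefficients in $[0,1]$ on those darts. Write $c=z+\partial y$, where $z$ is an integer circulation of the same class and $y$ is a real function on the faces of $X$. The integer circulation $z+\partial\lfloor y\rfloor$ has the same class, and it differs from $c$ by less than $1$ on every edge. Its coefficients therefore lie in $\{0,1\}$.
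\end{proof}

Fix an orientation $O$. A linear function $h$ is \emph{primitive} if $h(\Z^2)=\Z$. For such a function, let
\[
g(h)=h(\flux(O))-\min_P h .
\]

\begin{lemma}\label{L:potential}
For every primitive $h$, there is an integer function $\varphi_h$ on the vertices of $\widetilde X$ such that $\varphi_h(x+\sigma)=\varphi_h(x)+h(\sigma)$ for all $\sigma\in\Z^2$, and the positive increments of $\varphi_h$ along the darts of $O$, counted once per orbit, sum to $g(h)$.
\end{lemma}

\begin{proof}
Let $O'$ minimize $h(\flux(O'))$. No directed cycle of $O'$ has $h>0$. So shortest-path distances give a function $\varphi_h$ with the stated periodicity that never increases along $O'$. It follows that $\varphi_h$ never increases along $O\cap O'$ and never decreases along $O\setminus O'$. Its total increase along $O\setminus O'$ is $h([O\setminus O'])=g(h)$.
\end{proof}

A lattice polygon with no interior lattice point either has width at most $1$ with respect to some primitive function, or is unimodularly equivalent to the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$~\cite{Ark,Rab}. Together with Lemma~\ref{L:round}, this shows that if there is no central orientation, then one of the following holds.
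\begin{itemize}
\item[(H1)] $g(h)+g(-h)\le1$ for some primitive $h$.
\item[(H2)] $g(h_1)+g(h_2)+g(h_3)=2$ for some $h_1,h_2,h_3$ that sum to zero, any two of which form a basis of the dual lattice.
\end{itemize}

Let $Q$ be a two-dimensional convex lattice polygon, and let $\per(Q)$ be the number of lattice points on its boundary. A sequence of finite vertex sets $U_j$ in $\widetilde X$ \emph{approximates} $Q$ if $U_j$ agrees with the set of vertices in $jQ$, except within a bounded distance of the boundary of $jQ$. Here and below, bounds and $O(1)$ terms are independent of $j$.

\begin{lemma}\label{L:growth}
A central orientation exists if and only if
\[
\out(U_j)\ge j\per(Q)-O(1)
\]
for every $Q$ and every sequence $U_j$ that approximates $Q$. The same statement holds with $\inn$ in place of $\out$.
\end{lemma}

\begin{proof}
Suppose $O$ is central. Consider a side of $Q$ with lattice length $\ell$ and primitive outward normal $h$, and choose a simple directed cycle $z$ with $h([z])\ge1$. The lifts of $z$ are disjoint directed paths, each within bounded distance of a line with direction $[z]$. Of these, $j\ell\,h([z])-O(1)$ cross the corresponding side of $jQ$ outward and away from its ends. Each of them contains a dart that leaves $U_j$ near that side. Summing over the sides gives the inequality.

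Conversely, write $Q=\{h_i\le c_i\text{ for all }i\}$, where the sides have lattice lengths $\ell_i$ and primitive normals $h_i$. The sets $U_j=\{x:\varphi_{h_i}(x)\le jc_i\text{ for all }i\}$ approximate $Q$. A dart along which $\varphi_{h_i}$ increases by $t$ has at most $tj\ell_i+O(1)$ translates that start in $U_j$ and cross the level $jc_i$. Therefore
\[
\out(U_j)\le j\sum_i\ell_i\,g(h_i)+O(1).
\]
Now suppose there is no central orientation. In case (H1), let $Q$ be a parallelogram with two sides of length $1$, and two sides of length $L$ with normals $\pm h$. The sum is at most $L$ plus a constant independent of $L$, while $\per(Q)=2L+2$. In case (H2), let $Q$ be a unimodular triangle with normals $h_1,h_2,h_3$. The sum is $2$, while $\per(Q)=3$. In both cases the inequality fails, provided $L$ is large.

Reversing all darts exchanges $\inn$ and $\out$ and preserves centrality.
\end{proof}

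\subsection{The Three Counts}

\begin{lemma}\label{L:counts-suffice}
A tight map that satisfies (C1) and (C2) has a central $2$-orientation.
\end{lemma}

\begin{proof}
Suppose not, and fix any $2$-orientation.

In case (H1), let $\tau$ generate the kernel of $h$ in $\Z^2$. For large $c$, the vertices of $\Gt/\tau$ with $\varphi_h\le c$ and $\varphi_{-h}\le c$ form a nonempty finite set $U$. A dart along which $\varphi_h$ increases by $t$ has exactly $t$ translates in the cylinder that cross the level $c$, and likewise for $\varphi_{-h}$. So
\begin{equation}\label{eq:band}
\delta(U)=\out(U)\le g(h)+g(-h),
\end{equation}
contrary to (C1).

In case (H2), give each vertex $x$ of $\Gt$ the triple $a(x)=(\varphi_{h_1},\varphi_{h_2},\varphi_{h_3})(x)$, and let $|a(x)|$ be the sum of its entries. The translates of $x$ receive every integer triple with this sum exactly once. Choose a vertex $v$ that minimizes $|a(v)|$, let $b=a(v)+(1,0,0)$, and let $U$ be the finite set of vertices $x$ with $a(x)\le b$ in all three entries. This set contains three non-collinear translates of $v$, with triples
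\[
a(v),\qquad a(v)+(1,-1,0),\qquad a(v)+(1,0,-1).
\]

Every dart that leaves $U$ crosses the level $b_i$ of $\varphi_{h_i}$ for some $i$. Consider an orbit of darts along which $\varphi_{h_i}$ increases by $t$. If a dart in this orbit starts at $x\in U$ and crosses that level, there are $t$ possible values for $a_i(x)$. For each of them, there are at most $|b|-|a(x)|+1\le2$ possible values for the other two entries. Hence
\[
\delta(U)=\out(U)\le 2\bigl(g(h_1)+g(h_2)+g(h_3)\bigr)=4,
\]
contrary to (C2).
\end{proof}

\begin{lemma}\label{L:counts-necessary}
A tight map with a central $2$-orientation satisfies (C1) and (C2).
\end{lemma}

\begin{proof}
For (C1), it suffices to consider a connected set $U$ in $\Gt/\tau$. If no cycle in $U$ separates the two ends of the cylinder, then $U$ lifts to $\Gt$, and $\delta(U)\ge2$. Otherwise, let $\gamma$ be such a cycle. By centrality, the cylinder contains a directed path from the first end to the second, and another from the second end to the first. Both paths meet $\gamma$. The darts by which they last leave $U$ lie on opposite sides of $\gamma$, so $\delta(U)=\out(U)\ge2$.

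For (C2), we use the inequality
\begin{equation}\label{eq:submod}
\delta(A\cup B)\le\delta(A)+\delta(B)-\delta(A\cap B).
\end{equation}
We first show that every finite set $Z$ containing two translates $v$ and $v+\tau$ has $\delta(Z)\ge4$. Otherwise, \eqref{eq:submod} implies that $Z\cup(Z+\tau)\cup\dots\cup(Z+(j-1)\tau)$ has $\delta\le j+2$. But if $\overline Z$ is the image of $Z$ in $\Gt/\tau$, this union has $\delta\ge j\,\delta(\overline Z)-O(1)$. For large $j$, these bounds contradict (C1).

Now suppose that $Y$ contains $v$, $v+\tau_1$, and $v+\tau_2$, where $\tau_1$ and $\tau_2$ are independent, and that $\delta(Y)\le4$. By (C0), $Y$ is connected. Let $Y_j$ be the union of the sets $Y+a\tau_1+b\tau_2$ over all integers $a,b\ge0$ with $a+b<j$. Add these sets one at a time, ordered first by $b$ and then by $a$. After the first set, each set with $b=0$ meets the earlier ones, so it increases $\delta$ by at most $2$. Each set with $b>0$ meets the earlier ones in at least two translates of $v$, so it does not increase $\delta$. Thus $\delta(Y_j)\le2j+2$.

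Let $U_j$ be obtained from $Y_j$ by adding all finite components of $\Gt-Y_j$. This creates no new outgoing darts, so $\out(U_j)\le2j+2$. Let $Q$ be the triangle with vertices $0,\tau_1,\tau_2$. The set $Y_j$ contains a closed walk that follows the boundary of $jQ$ at bounded distance, so $U_j$ approximates $Q$. Because $\per(Q)\ge3$, this contradicts Lemma~\ref{L:growth}.
\end{proof}

\section{Contact Systems of Segments}

\begin{theorem}\label{T:contact}
A map $G$ with $n$ vertices and $2n$ edges is isotopic to the contact graph of a periodic system of segments if and only if it satisfies (C0), (C1), and (C2).
\end{theorem}

\begin{proof}
Suppose the system exists. Among any $k\ge2$ segments, either all are collinear and there are no contacts, or the convex hull has three vertices, none of which is a contact. This gives (C0). Since there are $2n$ contacts, every endpoint is a contact. Direct each edge of $G$ away from the segment that ends there; the result is a $2$-orientation.

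Fix a nonzero linear function $h$. Starting at any contact, repeatedly move along the segment that contains the current point in its interior, to an endpoint where $h$ is largest. Consecutive segments are not parallel, so $h$ increases strictly at least every second step. Since there are finitely many orbits, we obtain a directed closed walk whose class has $h>0$. So the orientation is central, and Lemma~\ref{L:counts-necessary} gives (C1) and (C2).

Conversely, take a central $2$-orientation from Lemma~\ref{L:counts-suffice}. Replace each vertex $u$ by an arc that follows the two outgoing edges of $u$ and ends on the arcs of their heads. Incoming arcs end on the arc of $u$ at distinct points, on the sides and in the orders given by the embedding. The arcs form a map $C$ with one node for each edge of $G$. Every node is an end of one arc and an interior point of one other arc.

Two lifted arcs share at most one node, so $\widetilde C$ is simple. The faces of $C$ correspond to the faces of $G$. By Lemma~\ref{L:basic}, each face of $\widetilde C$ is bounded by subpaths of distinct arcs. A node common to two of these subpaths is an end of one of the arcs, so it represents an edge of that face of $\Gt$, and the two subpaths are consecutive. Thus every face of $\widetilde C$ is bounded by a simple cycle.

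Form $T$ by adding a node in each face of $C$, adjacent to all nodes of that face. Let $D$ contain the darts from each node of $C$ to its two neighbors on the arc that passes through it, and the darts from each face node to the nodes that represent the edges of that face of $G$. Every directed cycle of the $2$-orientation gives a directed closed walk in $D$ of the same class, so (D2) holds.

To prove (D1), let $W$ be a finite set that contains a triangle of $\Tt$. This triangle consists of a face node $F$ and an edge of $\widetilde C$. A \emph{piece} is a maximal subpath of an arc that has at least one edge and has all its nodes in $W$. Suppose there are $j\ge1$ pieces, and $s$ nodes lie on two pieces. A node of $\widetilde C$ in $W$ is an exit unless it is interior to a piece. Among the $2j$ ends of pieces, each shared node accounts for one end if it is interior to a piece, and for two ends otherwise. So there are at least $2j-s$ exits.

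The shared nodes represent distinct edges of $\Gt$ among at most $j$ vertices. If $j\ge2$, then (C0) gives $s\le2j-3$, and we have three exits. If $j=1$, both ends of the piece are exits. In this case $F$ has an out-neighbor that is not on the arc containing the piece. That out-neighbor is a third exit if it lies in $W$, and otherwise $F$ is a third exit.

Theorem~\ref{T:tutte} now gives a drawing in which every arc is straight.
\end{proof}

\section{Pointed Pseudo-Triangulations}

\subsection{Labelings}

Let $G$ be tight, and let $\Psi$ be a finite set of faces of $\Gt$ or of a finite cover of $G$. Call a vertex \emph{interior} to $\Psi$ if all its angles lie in $\Psi$. Define the \emph{excess}
\[
\exc(\Psi)=\sum_{F\in\Psi}(|F|-3)-\#\{\text{vertices interior to }\Psi\}.
\]
For any labeling, the excess counts the vertices that have their big angle in $\Psi$ and some other angle outside $\Psi$.

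Glue the faces of $\Psi$ along those edges that have both sides in $\Psi$. The result is a compact surface, possibly disconnected. Suppose it has $k$ vertices, $m$ edges, and Euler characteristic $\chi$. Its boundary has equally many vertices and edges, so Euler's formula gives
\begin{equation}\label{eq:excess}
\exc(\Psi)=2k-m-3\chi .
\end{equation}
The excess is additive over the components of this surface, and distinct edges of the surface are distinct edges of the graph. A disk component lifts to $\Gt$, so its excess is nonnegative by (C0). Every other component has $\chi\le0$ and $m\le2k$, by Lemma~\ref{L:basic} or (C0), so its excess is at least $-3\chi\ge0$.

\begin{lemma}\label{L:corners}
Every tight map has a labeling. For every labeling and every nonempty finite set $\Psi$ of faces of $\Gt$, at least three vertices are incident to $\Psi$ and have their big angles outside $\Psi$.
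\end{lemma}

\begin{proof}
We must assign every vertex to an incident face so that each face $F$ receives $|F|-3$ vertices. The map has $n$ faces, so these capacities sum to $4n-3n=n$. Every vertex set is interior to its set of incident faces, so nonnegativity of the excess gives Hall's condition.

For the second claim, regard $\Psi$ as a set of faces in $\Gt/N\Z^2$ for large $N$. The surface glued from the remaining faces has a component of genus one with nonempty boundary. That component has $\chi\le-1$, so the remaining faces have excess at least $3$.
\end{proof}

\begin{lemma}\label{L:transfer}
A tight map has a central labeling if and only if it has a central $2$-orientation.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:growth} with $\inn$ for labelings and with $\out=\delta$ for $2$-orientations. It suffices to convert a sequence of either kind that approximates $Q$ into a sequence of the other kind, increasing the count by at most a constant. Fix any labeling. Since $Q$ is convex, periodicity implies that all vertices or faces sufficiently deep inside $jQ$ can be joined by paths or dual paths that also stay deep inside $jQ$.

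First let $X_j$ approximate $Q$ in the angle graph, and let $\Psi$ be its set of faces. A vertex $v$ counted by $\exc(\Psi)$ lies on a directed path $F'\to v\to F(v)$ that enters $X_j$. So $\exc(\Psi)\le\inn(X_j)$. Let $U_j$ be the set of vertices of $\Gt$ in the component of the glued surface that contains the deep faces. Then $U_j$ approximates $Q$. That component has $\chi\le1$ and excess at most $\exc(\Psi)$, so~\eqref{eq:excess} gives
\[
\delta(U_j)\le\inn(X_j)+3 .
\]

Conversely, let $U_j$ approximate $Q$ in $\Gt$. Let $H$ be the component of the induced subgraph that contains the deep vertices. If $H$ has $k$ vertices and $m$ edges, then $2k-m\le\delta(U_j)$. Call an angle of $H$ small if it contains no big angle of $\Gt$. There are $2m-k$ small angles. By Lemma~\ref{L:corners}, each of the $m-k+1$ bounded faces of $H$ contains at least three of them. So the outer face of $H$ contains at most $2k-m-3$ small angles.

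Let $X_j$ consist of the faces of $\Gt$ that lie in bounded faces of $H$, together with the vertices interior to this set of faces. Then $X_j$ approximates $Q$. Every dart that enters $X_j$ has the form $v\to F(v)$, where $v$ has a small angle in the outer face of $H$. Hence $\inn(X_j)\le\delta(U_j)$.
\end{proof}

\subsection{Stretching}

We call a labeling \emph{stretchable} if $G$ has a drawing as a pointed pseudo-triangulation whose angles larger than $\pi$ are exactly the big angles.

\begin{theorem}\label{T:stretch}
A labeling of a map $G$ is stretchable if and only if $G$ is tight and the labeling is central.
\end{theorem}

\begin{proof}
Suppose the labeling is stretchable. Counting its angles and applying Euler's formula shows that $G$ has $2n$ edges. Every finite subgraph of $\Gt$ is pointed, so (C0) holds~\cite{St}. Each vertex $v$ lies in the interior of the convex hull of $F(v)$, which is the triangle spanned by the corners of $F(v)$. Thus, for any nonzero linear function $h$, we can move from $v$ through $F(v)$ to a corner where $h$ is strictly larger. Repeating this step gives a directed closed walk whose class has $h>0$. So the labeling is central.

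Conversely, suppose $G$ is tight and the labeling is central. Form $T$ by adding a node in each face, adjacent to all vertices of that face. By Lemma~\ref{L:basic}, $\Tt$ is a simple triangulation. Let $D$ contain the darts from each face node to its three corners, and the darts from each vertex $v$ to $F(v)$ and to the two neighbors of $v$ on the boundary of $F(v)$. The darts of the labeling belong to $D$, so (D2) holds.

For (D1), let $W$ be a finite set with at least three nodes. Call a node of $W$ \emph{safe} if it is not an exit. We may assume that some node is safe. Let $\Psi$ consist of the safe faces and the faces $F(v)$ of the safe vertices $v$. Then $\Psi$ is a nonempty subset of $W$. By Lemma~\ref{L:corners}, at least three corners of faces in $\Psi$ have their big angles outside $\Psi$. Each of these corners that lies in $W$ is an exit whose big angle is outside $\Psi$.

It remains to count the corners outside $W$. A safe face has none. Any other face $F\in\Psi$ is an exit and equals $F(v)$ for some safe vertex $v$. Walk along the boundary of $F$ from $v$ in both directions, continuing through safe vertices whose big angles lie in $F$. Each walk stays in $W$ and stops either at a corner of $F$ or at an exit whose big angle lies in $F$. The two walks stop at different vertices. So the number of corners of $F$ outside $W$ is at most one more than the number of exits with big angle in $F$.

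Summing over $\Psi$, the corners outside $W$ are no more numerous than the faces that are exits and the vertices that are exits with big angle in $\Psi$. These exits are distinct from the ones counted earlier. Thus $W$ has at least three exits.

Now apply Theorem~\ref{T:tutte}. The three out-neighbors of a vertex $v$ are consecutive around $v$ in $T$. Since the two triangles between them are nondegenerate, $v$ lies in the interior of the triangle they span. So the angle at $v$ in $F(v)$ is larger than $\pi$, and all other angles at $v$ are smaller than~$\pi$. Deleting the face nodes leaves the required pseudo-triangulation.
\end{proof}

Combining Theorem~\ref{T:stretch} with Lemmas~\ref{L:transfer}, \ref{L:counts-suffice}, and~\ref{L:counts-necessary} gives our main result.

\begin{theorem}\label{T:pt}
A torus map with $n$ vertices is isotopic to a pointed pseudo-triangulation if and only if it has $2n$ edges and satisfies (C0), (C1), and (C2).
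\end{theorem}

\paragraph{Computation.}
The counts refer to infinitely many subgraphs, but we do not need to test them directly. Use a tree--cotree decomposition of the angle graph to choose a basis in which all translation vectors have entries in $\{-1,0,1\}$. The flux polygon then lies in a box of side $O(n)$. It is the projection of a flow polytope, so linear programming identifies its lattice points. Choose an interior one and round it to a labeling by Lemma~\ref{L:round}. Find $\mu$ by linear programming, solve~\eqref{eq:bary} exactly, and check that the result is a pointed pseudo-triangulation. Each step takes polynomial time. If a drawing exists, then $G$ is tight, and our proofs show that every step succeeds. The same method applies to contact systems.

\begin{corollary}
Given a torus map with $n$ vertices and $2n$ edges, we can decide in polynomial time whether it has the representations in Theorems~\ref{T:contact} and~\ref{T:pt}. If so, we can construct both with rational coordinates in polynomial time.
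\end{corollary}

\subsection{Changing the Period}

In some applications the periodic graph is fixed, but its fundamental domain may be enlarged. The third count is then unnecessary.

\begin{theorem}\label{T:sublattice}
Let $G$ be a map with $n$ vertices and $2n$ edges. Some finite cover of $G$ is isotopic to a pointed pseudo-triangulation if and only if $G$ satisfies (C0) and every nonempty finite subgraph of every cylinder $\Gt/\tau$ with $k$ vertices has at most $2k-1$ edges. In that case, a cover of degree $3$ suffices. The same holds for contact systems.
\end{theorem}

\begin{proof}
Suppose $\Gt/\Lambda$ has such a representation. Then (C0) holds. A subgraph of $\Gt/\tau$ with at least $2k$ edges would lift to a subgraph of $\Gt/j\tau$ that violates (C1), for any $j\ge1$ with $j\tau\in\Lambda$.

Conversely, under the stated counts, inequality~\eqref{eq:band} shows that the flux polygon of $2$-orientations has positive width for every primitive $h$. So it contains a unimodular triangle, with edge vectors $\sigma_1$ and $\sigma_2$ at one vertex. Let
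\[
\Lambda=\{a\sigma_1+b\sigma_2: a\equiv b\pmod 3\}.
\]
Lifting orientations to $\Gt/\Lambda$ multiplies differences of fluxes by $3$. For a suitable reference orientation, the new flux polygon therefore contains the triangle with vertices $0$, $3\sigma_1$, $3\sigma_2$. The point $\sigma_1+\sigma_2\in\Lambda$ is interior to this triangle. By Lemma~\ref{L:round}, $\Gt/\Lambda$ has a central $2$-orientation. Now apply Lemma~\ref{L:counts-necessary} and Theorems~\ref{T:contact} and~\ref{T:pt}.
\end{proof}

\section{Open Questions}

Theorem~\ref{T:contact} covers only contact systems in which every endpoint is a contact. Shortening segments represents all spanning subgraphs of those maps, but we have not characterized contact graphs with fewer than $2n$ edges. The same question arises for pointed drawings that are not pseudo-triangulations.

Our results concern the wallpaper group generated by two translations. For the other sixteen groups, one must find central orientations that respect the additional symmetries. We do not know which counts are required.

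Finally, our coordinates have polynomially many bits. We do not know whether a grid of polynomial size suffices; Haas et al.~\cite{Haas} asked the corresponding question in the plane.

\appendix
\section{Two Obstructions}\label{A:examples}

Our first example shows that labelings of a tight map need not be stretchable. Every toroidal square grid is tight. Declare the northeast angle at every vertex to be big. Each step from a vertex $v$ through $F(v)$ to a corner moves east, north, or northeast in the grid. The classes of all directed cycles therefore lie in one quadrant, so this labeling is not central.

Our second example shows that (C2) is independent of the other counts. Let $a=(0,0)$, $b=(1,0)$, and $c=(0,1)$, and let $x$, $y$, and $z$ be the midpoints of $ab$, $bc$, and $ca$. Let $H$ be the hexagonal cycle $axbycz$ together with the chords $xy$ and $xz$. The integer translates of $H$ form the lift of a map $G$ with four vertices and eight edges. The graph $H$ has $6$ vertices and $8=2\cdot6-4$ edges, and $a,b,c$ are translates of one another. So $G$ violates (C2).

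\begin{lemma}
The map $G$ satisfies (C0) and (C1).
\end{lemma}

\begin{proof}
Consider a subgraph of $H$ with $e$ edges that contains $i$ of the midpoints. By inspection, $e-2i\le2$ always, and $e-2i\le0$ unless all of $a,b,c$ are present. If $i\ge1$ and exactly one of $a,b,c$ is present, then $e-2i\le-1$. If $i\ge1$ and none is present, then $e-2i\le-2$, and $e-2i\le-3$ when $i\ge2$.

Now take a finite subgraph of $\Gt$ or $\Gt/\tau$ with $k$ vertices, of which $s$ are translates of $a$. Let $t$ be the number of copies of $H$ whose vertices $a,b,c$ are all present. Summing over the copies of $H$ shows that the subgraph has at most $2(k-s)+2t$ edges. Each of the $t$ copies is determined by its vertex $a$.

In the plane, suppose $s\ge2$. If $t\ge1$, then the vertex $b$ of a rightmost complete copy and the vertex $c$ of a highest complete copy are distinct, and neither is the vertex $a$ of a complete copy. So $t\le s-2$, which also holds if $t=0$, and there are at most $2k-4$ edges. If $s\le1$ and $k\ge2$, the bounds in the first paragraph give at most $2k-3$ edges.

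In the cylinder, choose a linear function $h$ that vanishes on $\tau$ and is positive on $(1,0)$ or on $(0,1)$. If $s\ge1$, a translate of $a$ in the subgraph that maximizes $h$ is not the vertex $a$ of a complete copy. So $t\le s-1$, and there are at most $2k-2$ edges. If $s=0$, the same bound follows from the first paragraph.
\end{proof}

By Theorems~\ref{T:contact} and~\ref{T:pt}, this map is neither a pointed pseudo-triangulation nor a contact graph of segments. By Theorem~\ref{T:sublattice}, one of its triple covers is both.

\end{document}
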